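\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\title{Euler characteristics of higher orders and the completed Grothendieck ring of varieties with a finite group action
\footnote{Math. Subject Class.: 14E18, 18F30, 55M35, 55N22. Keywords: finite group actions, Grothendieck rings,
orbifold Euler characteristic, complex cobordism, $K$-equivalence.}}
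\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Euler characteristics of fixed point sets can be recovered from the class of a $G$-variety in the
completed equivariant Grothendieck ring. The number $\chi(X^H)$ can be recovered if and only if $H$ is abelian with at
most one non-cyclic Sylow subgroup. The sum of the Betti numbers of $X^H$ can be recovered if and only if $H$ is an
abelian $p$-group. In these cases we refine the invariant to a Poincar\'e polynomial compatible with equivariant vector
bundles. It follows that the orbifold Euler characteristic and its versions of higher orders have such refinements
exactly when $G$ contains no subgroup $(\Z/pq)^2$ with $p\ne q$ prime, whereas their $p$-primary versions always have
them. We also show that the equivariant form of Kontsevich's theorem on birational Calabi--Yau varieties requires every
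cyclotomic polynomial in the class of the affine line as a denominator.
\end{abstract}

\section{Introduction}\label{sec:intro}
Motivic integrals take values in a completion of the Grothendieck ring of varieties. The element $\LL-1$, where $\LL$ is
the class of the affine line, is invertible there and has Euler characteristic zero. So it is not evident that $\chi(X)$
is determined by the completed class of $X$. It is determined because it is the value at $t=1$ of the virtual
Poincar\'e polynomial, which sends $\LL$ to $t^2$ and has degree at most $2\dim X$: see \cite{DL}, \cite{Looijenga}.

For a variety with an action of a finite group $G$ there are many Euler characteristics. One has the numbers $\chi(X^H)$
for $H\subset G$, the orbifold Euler characteristic $\chi^{(1)}(X,G)$, and the Euler characteristics $\chi^{(k)}(X,G)$ of
higher orders \cite{AS}, \cite{BF}. The $p$-primary versions of the latter come from Morava $K$-theory \cite{HKR},
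\cite{Tamanoi}. Gusein-Zade, Luengo and Melle-Hern\'andez studied motivic refinements of $\chi^{(k)}$ in \cite{GLM}. They
work without the relation which identifies an equivariant vector bundle with the trivial one, and their refinements do
not respect it. Motivic integration on $G$-varieties needs this relation, since without it the measure of a cylinder
depends on the order of the jets used to compute it. The numbers $\chi(X^H)$ and $\chi^{(k)}(X,G)$ do respect it. One may
therefore ask which of them have Poincar\'e polynomials respecting it too, and which of them survive the completion.
For a cyclic group $H$ the Lefschetz formula gives such a polynomial.

Here we answer both questions for all finite groups, and the two answers coincide. The invariant $\chi(X^H)$ survives if
and only if $H$ is abelian with at most one non-cyclic Sylow subgroup. The sum of the Betti numbers of $X^H$ survives if
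and only if $H$ is abelian of prime power order (Theorem~\ref{theo:classification}). For $k\ge1$ the invariant
$\chi^{(k)}$ survives if and only if $G$ has no subgroup $(\Z/pq)^2$ with distinct primes $p$ and $q$, and its
$p$-primary versions always survive. The dimension of the orbifold cohomology survives if and only if all elements of $G$
have prime power order (Theorem~\ref{theo:higher}).

The main work is the construction of the polynomials. We decompose the $p$-adic complex cobordism of $X$, regarded as a
module spectrum with a $G$-action, into indecomposable summands. The ordinary cohomology of a summand gives it a degree,
and a formal group of large height gives it a multiplicity. The use of the Krull--Schmidt theorem to obtain invariants of
classes of varieties goes back to Ekedahl \cite{Ekedahl} and Efimov \cite{Efimov}, who applied it to integral cohomology;
see also \cite{SS}. Cobordism motives were compared with ordinary ones in \cite{VY}. The passage to fixed points is that
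of tom Dieck \cite{tD} and of Hopkins, Kuhn and Ravenel \cite{HKR}. The negative results for abelian groups come from an
isomorphism of tori found by Ganz, which we take from the paper of Becerra and Lupercio \cite{BL}.

Finally we show that the denominators responsible for this loss of information cannot be avoided. Equivariantly
birational varieties with trivial canonical bundles have equal classes once $\LL$ and all $\LL^a-1$ are inverted, and no
cyclotomic factor can be left out (Theorem~\ref{theo:kontsevich}). This concerns non-trivial groups only. We do not
decide whether Kontsevich's theorem holds without denominators in the ordinary Grothendieck ring.

\section{Equivariant Grothendieck rings and Poincar\'e polynomials}\label{sec:rings}
A $G$-variety is a complex quasi-projective variety with an action of the finite group $G$. Let $K'_G$ be the ring
generated by the classes of $G$-varieties with the relations $[X]=[Y]+[X\setminus Y]$ for closed invariant $Y\subset X$.
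Let $K_G$ be its quotient by the relations $[V]=\LL^n[B]$, where $V\to B$ is an equivariant vector bundle of rank $n$.
Denote by $\Mhat_G$ the completion of $K_G[\LL^{-1}]$ with respect to the subgroups $F_m$, $m\to-\infty$, generated by the
elements $[X]\LL^{-i}$ with $\dim X-i\le m$. Induction from a subgroup and inflation from a quotient group give
$\Z[\LL]$-linear maps between the rings $K_G$.

Let $e(Z;u,v)$ be the Hodge--Deligne polynomial of a variety $Z$. Put
$$
\chi(Z)=e(Z;1,1),\qquad b(Z)=e(Z;-1,-1).
$$
For smooth projective $Z$ the number $b(Z)$ is the sum of the Betti numbers. For a subgroup $H\subset G$ put
$\chi_H(X)=\chi(X^H)$ and $b_H(X)=b(X^H)$. The fixed point set of an equivariant vector bundle is a vector bundle over the
fixed point set of the base. Hence $\chi_H$ and $b_H$ are ring homomorphisms $K_G\to\Z$ sending $\LL$ to $1$.

Let $I^{(k)}X$ be the variety of tuples $(x,g_1,\ldots,g_k)$ in which the $g_i\in G$ commute with each other and fix
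$x\in X$. The group $G$ acts on $x$ and conjugates the $g_i$. Put
$$
\chi^{(k)}(X,G)=\chi(I^{(k)}X/G),\qquad b^{(k)}(X,G)=b(I^{(k)}X/G).
$$
These invariants do not change under induction, and by the Thom isomorphism they are additive functions on $K_G$. The
first one is the Euler characteristic of order $k$:
\begin{equation}\label{eq:chik}
\chi^{(k)}(X,G)=\frac1{|G|}\sum\chi\bigl(X^{\langle g_0,\ldots,g_k\rangle}\bigr),
\end{equation}
where the sum is over commuting tuples $(g_0,\ldots,g_k)$. Its $p$-primary version $\chi^{(k)}_p$ is obtained by keeping
only the tuples in which $g_1,\ldots,g_k$ have $p$-power order. For smooth projective $X$ one has, with the same summation
as in (\ref{eq:chik}),
\begin{equation}\label{eq:bk}
b^{(k)}(X,G)=\frac1{|G|}\sum\tr\bigl(g_0\mid H^*(X^{\langle g_1,\ldots,g_k\rangle},\Q)\bigr).
\end{equation}
In this case $b^{(1)}(X,G)$ is the dimension of the orbifold cohomology.

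\begin{remark}
The class of $I^{(k)}X/G$ is the generalized Euler characteristic of order $k$ and weight zero from \cite{GLM}. It is
not a function on $K_G$. For $G=\Z/2$ and $k=1$ it equals $\LL+1$ on the line with the sign action and $2\LL$ on the line
with the trivial action.
\end{remark}

\begin{definition}\label{def:poincare}
Let $\varphi:K_G\to\Q$ be an additive function. A \emph{Poincar\'e polynomial} for $\varphi$ is an additive map
$P:K_G\to\Q[t]$ such that
\begin{enumerate}
\item[(1)] $P(\LL x)=t^2P(x)$ for all $x$;
\item[(2)] $\deg P([X])\le2\dim X$ for all $G$-varieties $X$;
\item[(3)] $P(x)|_{t=1}=\varphi(x)$ for all $x$.
\end{enumerate}
We say that $\varphi$ \emph{survives the completion} if it vanishes on the kernel of $K_G\to\Mhat_G$.
\end{definition}

\begin{lemma}\label{lemma:survive}
A function with a Poincar\'e polynomial survives the completion. An element of $K_G$ annihilated by a monic polynomial in
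$\LL$ maps to zero in $\Mhat_G$.
\end{lemma}

\begin{proof}
The map $P$ extends to $K_G[\LL^{-1}]\to\Q[t^{\pm1}]$ and sends $F_m$ to Laurent polynomials of degree at most $2m$. So it
vanishes on $\bigcap_mF_m$. A monic polynomial in $\LL$ is invertible in $\Z((\LL^{-1}))$, and hence in $\Mhat_G$.
\end{proof}

We use Bittner's presentation \cite[Section 7]{Bittner}. The group $K'_G$ is generated by the classes of smooth projective
$G$-varieties, with the defining relations $[\emptyset]=0$ and $[\widetilde X]-[D]=[X]-[Z]$. Here $\widetilde X$ is the
blow-up of $X$ along a smooth invariant subvariety $Z$, and $D$ is the exceptional divisor.

\begin{lemma}\label{lemma:extend}
Let $P$ be an isomorphism invariant of smooth projective $G$-varieties with values in $\Z[t]$. Suppose that it is additive
on disjoint unions, satisfies the blow-up relations and $\deg P(X)\le2\dim X$, and that
\begin{equation}\label{eq:projective}
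P(\PP(V))=(1+t^2+\ldots+t^{2n-2})P(B)
\end{equation}
for equivariant vector bundles $V$ of rank $n$ on smooth projective $B$. Then $P$ defines an additive map $K_G\to\Z[t]$
with the properties (1) and (2) of Definition~\ref{def:poincare}.
\end{lemma}

\begin{proof}
Bittner's presentation extends $P$ to $K'_G$. We prove the degree bound and (\ref{eq:projective}) for an arbitrary
$G$-variety $B$ by induction on $\dim B$. Removing a subvariety of smaller dimension, we may assume that $B$ is smooth,
affine and of pure dimension. Then $V$ is generated by a finite-dimensional invariant space of sections, so it is induced by
an equivariant map to a Grassmannian. An equivariant resolution of the closure of the graph of this map is a smooth
projective compactification $\overline B$ to which $V$ extends. Both statements hold for $\overline B$ by assumption and
for $\overline B\setminus B$ by induction. Hence they hold for $B$.

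Since $V=\PP(V\oplus\mathcal O)\setminus\PP(V)$, we get $P(V)=t^{2n}P(B)$ for all $V$, in particular for trivial ones. So
$P$ descends to $K_G$ and satisfies (1).
\end{proof}

\section{Cobordism motives of $G$-varieties}\label{sec:motives}
Fix a prime $p$. Let $\E$ be the $p$-completion of the complex cobordism spectrum. It is a connective commutative
($E_\infty$) ring spectrum with $\pi_0\E=\Z_p$, and its homotopy groups are finitely generated over $\Z_p$. Consider the
homotopy category of $\E$-modules with a $G$-action, that is, of local systems of $\E$-modules on $BG$. A morphism in it is
invertible if its underlying morphism of $\E$-modules is. This category is triangulated and has countable direct sums, so
idempotents split in it.

Let $\cC$ be the full subcategory of the objects whose underlying $\E$-module is perfect. It is closed under cones and
direct summands. For $M\in\cC$ put
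$$
H^i(M)=\pi_{-i}(M\wedge_{\E}H\F_p),\qquad M\langle j\rangle=\Sigma^{-2j}M.
$$
The graded space $H^*(M)$ is finite-dimensional, and $H^i(M\langle j\rangle)=H^{i-2j}(M)$.

\begin{lemma}\label{lemma:conservative}
If $M\ne0$, then $H^*(M)\ne0$. A morphism in $\cC$ which is bijective on $H^*$ is an isomorphism.
\end{lemma}

\begin{proof}
A non-zero perfect $\E$-module has a lowest non-zero homotopy group $\pi_iM$, which is finitely generated over $\Z_p$.
Then $H^{-i}(M)=\pi_iM/p\,\pi_iM\ne0$. For the second statement apply the first one to the cone.
\end{proof}

\begin{proposition}\label{prop:KS}
Every object of $\cC$ is a finite direct sum of indecomposable objects. The summands are unique up to order and
isomorphism.
\end{proposition}

\begin{proof}
Existence follows by induction on $\dim H^*(M)$. By the Krull--Schmidt theorem, uniqueness follows if the ring $\End M$ is
local for every indecomposable $M$.

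Choose a CW model of $BG$ with finite skeleta $B_s$. The endomorphism spectrum of the restriction of $M$ to $B_s$ is built
from finitely many shifts of a perfect $\E$-module. So its homotopy groups are finitely generated $\Z_p$-modules. The
functor $\lim^1$ vanishes on towers of such modules. Hence the Milnor sequence gives
$$
\End M=\varprojlim_s\End(M|_{B_s}).
$$
Thus $\End M$ is a profinite ring, and it acts continuously on the finite set $H^*(M)$.

For $a\in\End M$ the sequence $a^{n!}$ converges to an idempotent, because it stabilizes at an idempotent in every finite
quotient. As $M$ is indecomposable, the limit is $1$ or $0$. In the first case $a$ is invertible on $H^*(M)$. In the second
case $a$ is nilpotent on $H^*(M)$, so $1-a$ is invertible there. By Lemma~\ref{lemma:conservative}, either $a$ or $1-a$
is a unit of $\End M$. So this ring is local.
\end{proof}

For a smooth projective $G$-variety $X$ let $M(X)\in\cC$ be the function spectrum $F(X_+,\E)$ with the induced action.
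Since $X$ is a finite complex, $H^*(M(X))=H^*(X,\F_p)$. We write $X_{hG}$ for the Borel construction $EG\times_GX$.

\begin{proposition}\label{prop:motives}
For an equivariant vector bundle $V$ of rank $n$ on a smooth projective $G$-variety $B$, and for a blow-up as in
Section~\ref{sec:rings}, one has
$$
M(\PP(V))\cong\bigoplus_{j=0}^{n-1}M(B)\langle j\rangle,\qquad
M(\widetilde X)\oplus M(Z)\cong M(X)\oplus M(D).
$$
\end{proposition}

\begin{proof}
Let $\pi:\PP(V)\to B$ be the projection. The equivariant line bundle $\mathcal O(1)$ has an Euler class
$\xi\in\E^2(\PP(V)_{hG})$. It gives morphisms $\xi^j\pi^*:M(B)\langle j\rangle\to M(\PP(V))$ in $\cC$. Their sum over
$0\le j<n$ is bijective on $H^*$ by the Leray--Hirsch theorem. So it is an isomorphism.

The space $X$ is the homotopy pushout of $\widetilde X\leftarrow D\to Z$. This gives an exact triangle
$$
M(X)\longrightarrow M(\widetilde X)\oplus M(Z)\stackrel{\rho}{\longrightarrow}M(D)\longrightarrow\Sigma M(X),
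$$
and it suffices to find a right inverse of $\rho$. We may treat the parts of $Z$ of different codimensions separately, so
let $Z$ have codimension $c$. Let $\iota:D\to\widetilde X$ be the embedding and $\pi:D\to Z$ the projection. The collapse
onto an invariant tubular neighbourhood of $D$ and the Thom class of its normal bundle give a Gysin morphism
$\iota_*:M(D)\langle1\rangle\to M(\widetilde X)$ in $\cC$. On $H^*$ the composite $\iota^*\iota_*$ is multiplication by
$-\xi$. Define
$$
\sigma:\bigoplus_{j=0}^{c-1}M(Z)\langle j\rangle\longrightarrow M(\widetilde X)\oplus M(Z)
$$
as the identity of $M(Z)$ for $j=0$ and as $\iota_*\xi^{j-1}\pi^*$ for $j>0$. On $H^*$ the components of $\rho\sigma$ are
$\pm\xi^j\pi^*$. Hence $\rho\sigma$ is an isomorphism, and the triangle splits.
\end{proof}

\section{Poincar\'e polynomials of fixed point sets}\label{sec:existence}
Let $A\subset G$ be an abelian $p$-subgroup, and let $g\in G$ commute with the elements of $A$. Put
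$R=\bigoplus_i\E^i(BA)$. Each character $\alpha$ of $A$ has an Euler class $x_\alpha\in\E^2(BA)$.

\begin{lemma}\label{lemma:point}
There is a ring homomorphism $\phi:R\to\overline\Q_p$ such that $\phi(x_\alpha)\ne0$ for all non-trivial characters
$\alpha$.
\end{lemma}

\begin{proof}
Write $A=\prod_{i=1}^h\Z/n_i$ with $h\ge1$. By \cite{Landweber},
$$
R=\E^*[[x_1,\ldots,x_h]]/([n_1](x_1),\ldots,[n_h](x_h)).
$$
Here the power series are taken in the graded sense, the $x_i$ are the Euler classes of the basic characters, and $[n]$ is
multiplication by $n$ in the universal formal group law. Choose a one-dimensional formal group law of height $h$ over
$\Z_p$. It is classified by a homomorphism $\E^*\to\Z_p$. Its torsion points in the open unit disc of $\overline\Q_p$ form a
group isomorphic to $(\Q_p/\Z_p)^h$ \cite{Lubin}. Embed the character group of $A$ in this group, and evaluate the power
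series at the images of the basic characters. The series converge in a finite extension of $\Q_p$, and the relations go to
zero. The Euler class of a product of characters is the formal sum of their Euler classes. So $x_\alpha$ goes to the image
of $\alpha$ under the embedding, which is non-zero for $\alpha\ne1$.
\end{proof}

Fix such a $\phi$. The ring $R$ is concentrated in even degrees. For $M\in\cC$, the homotopy groups of the homotopy fixed
point spectrum $M^{hA}$ form a graded $R$-module on which $g$ acts $R$-linearly. Put
$$
\Phi^+(M)=\overline\Q_p\otimes_R\bigoplus_{i\ \mathrm{even}}\pi_iM^{hA},\qquad
\Phi^-(M)=\overline\Q_p\otimes_R\bigoplus_{i\ \mathrm{odd}}\pi_iM^{hA}.
$$
These are additive functors from $\cC$ to representations of $\langle g\rangle$, and
$\Phi^\pm(M\langle1\rangle)=\Phi^\pm(M)$. We write $H^+$ and $H^-$ for the even and the odd cohomology of a space.

\begin{lemma}\label{lemma:localization}
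For a smooth projective $G$-variety $X$ there are $g$-equivariant isomorphisms
$\Phi^\pm(M(X))\cong H^\pm(X^A,\overline\Q_p)$.
\end{lemma}

\begin{proof}
One has $\pi_{-i}M(X)^{hA}=\E^i(X_{hA})$. Let $S\subset R$ be the multiplicative set generated by the positive integers and
the classes $x_\alpha$ with $\alpha\ne1$. The homomorphism $\phi$ factors through $S^{-1}R$.

The space $X$ is obtained from $X^A$ by attaching finitely many equivariant cells with orbits $A/A'$, where $A'\ne A$. Such
a cell contributes a shift of $\E^*(BA')$ to the relative cohomology. This module is annihilated by $x_\alpha$ for any
non-trivial character $\alpha$ of $A/A'$. Hence the restriction map
$$
S^{-1}\E^*(X_{hA})\longrightarrow S^{-1}\E^*(BA\times X^A)
$$
is bijective.

For a finite complex $Y$ identify $H^*(Y,\Q)$ with rational stable cohomotopy. This gives a natural map
$S^{-1}R\otimes_\Q H^*(Y,\Q)\to S^{-1}\E^*(BA\times Y)$. It is a map of cohomology theories which is bijective for a point,
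so it is bijective for $Y=X^A$. All these maps commute with $g$. It remains to take the tensor product with
$\overline\Q_p$.
\end{proof}

\begin{theorem}\label{theo:existence}
Let $A\subset G$ be an abelian $p$-subgroup and let $g\in G$ centralize $A$. There are additive maps
$P^\pm_{A,g}:K_G\to\Z[t]$ with the properties (1) and (2) of Definition~\ref{def:poincare} such that
$$
P^\pm_{A,g}([X])|_{t=1}=\tr\bigl(g\mid H^\pm(X^A,\Q)\bigr)
$$
for all smooth projective $G$-varieties $X$.
\end{theorem}

\begin{proof}
Let $\Lambda\subset\overline\Q_p$ be the ring generated by the $|G|$th roots of unity. Choose an additive map
$\varepsilon:\Lambda\to\Z$ with $\varepsilon(1)=1$. For a non-zero $M\in\cC$ let $w(M)$ be the least $i$ with $H^i(M)\ne0$.
It exists by Lemma~\ref{lemma:conservative}.

For smooth projective $X$, decompose $M(X)=\bigoplus_jM_j$ into indecomposable objects. The spaces $\Phi^\pm(M_j)$ are
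finite-dimensional by Lemma~\ref{lemma:localization}. Put
$$
P^\pm_{A,g}(X)=\sum_j\varepsilon\bigl(\tr(g\mid\Phi^\pm(M_j))\bigr)\,t^{w(M_j)}.
$$
By Proposition~\ref{prop:KS} this expression depends only on the isomorphism class of $M(X)$ and is additive on direct sums.
The twist $\langle1\rangle$ increases $w$ by $2$ and preserves $\Phi^\pm$, so it multiplies the expression by $t^2$. Since
$H^*(M_j)$ is a summand of $H^*(X,\F_p)$, one has $0\le w(M_j)\le2\dim X$. By Proposition~\ref{prop:motives}, all
assumptions of Lemma~\ref{lemma:extend} hold.

The value at $t=1$ is $\varepsilon(\tr(g\mid\Phi^\pm(M(X))))$. By Lemma~\ref{lemma:localization} the trace here is the
integer $\tr(g\mid H^\pm(X^A,\Q))$, and $\varepsilon$ fixes integers.
\end{proof}

\begin{corollary}
If $H\subset G$ is abelian with at most one non-cyclic Sylow subgroup, then $\chi_H$ has a Poincar\'e polynomial. If $H$ is
abelian of prime power order, then $b_H$ has one.
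\end{corollary}

\begin{proof}
In the first case $H=A\times\langle g\rangle$, where $A$ is a $p$-group. The Lefschetz number of the finite order map $g$ on
$X^A$ is $\chi(X^H)$, so we can take $P^+_{A,g}-P^-_{A,g}$. In the second case we take $P^+_{H,1}+P^-_{H,1}$. Property (3)
holds on smooth projective varieties, and they generate $K_G$.
\end{proof}

\begin{remark}
The action of $G$ on the cohomology groups of $X$ would not suffice for the construction. The group $G=(\Z/2)^2$ acts on
$\PP^1$ by $z\mapsto\pm z^{\pm1}$. It acts trivially on the integral cohomology, yet $\chi_G=0$, while the trivial action
has $\chi_G=2$. The construction involves the choices of $\phi$ and $\varepsilon$, and we do not claim that the resulting
maps are multiplicative.
\end{remark}

\section{Invariants which survive the completion}\label{sec:classification}
We now produce elements of the kernel of the completion. Let $B(G)$ be the Burnside ring of finite $G$-sets. It maps to
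$K_G$. An element of $B(G)$ is determined by its \emph{marks}, the numbers of fixed points of the subgroups. After
tensoring with $\Q$, the marks at the conjugacy classes of subgroups can be prescribed arbitrarily.

For a prime $p$ put $\Gamma_p=\F_p^2$. Let $X_p$ be the union of a free $\Gamma_p$-orbit and $p$ fixed points. Let $Y_p$ be
the union of the orbits $\Gamma_p/\ell$ over the $p+1$ lines $\ell\subset\Gamma_p$. For distinct primes $p$ and $q$ put
$\Gamma=\Gamma_p\times\Gamma_q\cong(\Z/pq)^2$ and
$$
S=(X_p\times X_q)\sqcup(Y_p\times Y_q),\qquad T=(X_p\times Y_q)\sqcup(Y_p\times X_q).
$$
The element $r=[S]-[T]=([X_p]-[Y_p])([X_q]-[Y_q])$ of $B(\Gamma)$ has mark $pq$ at $\Gamma$ and mark $0$ at every proper
subgroup. We use the following result of Ganz, proved in \cite[Lemma 2.1]{BL}: \emph{the $\Z[\Gamma]$-modules $\Z[S]$ and
$\Z[T]$ are isomorphic.} The next lemma is the equivariant form of \cite[Proposition 2.3]{BL}, also due to Ganz, and has
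the same proof. The formula for the class of a torus used in it goes back to R\"okaeus \cite{Rokaeus}.

\begin{lemma}\label{lemma:ganz}
The image of $r$ in $K_\Gamma$ is annihilated by a monic polynomial in $\LL$.
\end{lemma}

\begin{proof}
For a finite set $\Omega$ with an action of a finite group $G$, define $Q_\Omega\in B(G)[z]$ recursively by
$$
z^{|\Omega|}=\sum_J\ind_{G_J}^GQ_J.
$$
Here $J$ runs over representatives of the orbits of subsets of $\Omega$, and $G_J$ is the stabilizer of $J$. The vector
bundle relation gives $[\C^\Omega]=\LL^{|\Omega|}$. Stratifying $\C^\Omega$ by the supports of vectors, we see by induction
that $Q_\Omega(\LL)=[(\C^*)^\Omega]$ in $K_G$. Taking marks in the recursion shows, again by induction, that the mark of
$Q_\Omega$ at a subgroup $H$ is $\prod_O(z^{|O|}-1)$, where $O$ runs over the $H$-orbits in $\Omega$.

The sets $S$ and $T$ are isomorphic over every proper subgroup of $\Gamma$. So all coefficients of $Q_T-Q_S$ are rational
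multiples of $r$. They are integer multiples, since the free orbit has coefficient $1$ in $r$. Thus $Q_T-Q_S=f(z)\,r$ with
$f\in\Z[z]$. The set $S$ has $pq$ one-point orbits, $T$ has none, and $|S|=|T|$. So the mark of $Q_T-Q_S$ at $\Gamma$ has
leading term $pq\,z^{|S|-1}$, and $f$ is monic. The tori $(\C^*)^S$ and $(\C^*)^T$ are equivariantly isomorphic, since
their character lattices are. Hence $f(\LL)\,r=0$.
\end{proof}

\begin{proposition}\label{prop:kernel}
In each of the following cases there is an element $x\in K_H$ which is annihilated by a monic polynomial in $\LL$ and has
the stated invariants.
\begin{enumerate}
\item[(1)] If $H$ is not abelian, then $\chi_H(x)=b_H(x)\ne0$.
\item[(2)] If $H=(\Z/pq)^2$, then $\chi_H(x)=pq$.
\item[(3)] If $H=\Z/pq$, then $b_H(x)=4(p-1)(q-1)$ and
$$
b^{(k)}(x,H)=4(p-1)(q-1)(p^k-1)(q^k-1).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $V$ be an irreducible representation of dimension $n>1$. The variety $V\setminus0$ is the complement of the zero
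section in a line bundle on $\PP(V)$, so $(\LL-1)[\PP(V)]=\LL^n-1$. Hence $\LL-1$ annihilates
$x=[\PP^{n-1}]-[\PP(V)]$, where the action on $\PP^{n-1}$ is trivial. Since $\PP(V)^H$ is empty, $\chi_H(x)=b_H(x)=n$.

(2) Take $x=r$.

(3) Write $\Gamma=H\times H'$, and let $H'\cong\Z/pq$ act freely by translations on an elliptic curve $C$. Vector bundles
descend along free actions. So $\tau(Z)=(Z\times C)/H'$ defines a $\Z[\LL]$-linear map $K_\Gamma\to K_H$. Take
$x=\tau(r)$.

For a subgroup $U\subset\Gamma$, all points of $\tau(\Gamma/U)$ have stabilizer $U\cap H$, and the quotient of this variety
by $H$ is an elliptic curve. Hence $b^{(k)}$ takes the value $4|U\cap H|^k$ on it. The value of $b_H$ is $4$ if
$U\supset H$ and $0$ otherwise. The resulting sums over the orbits in $r$ are products of a factor for $p$ and a factor for
$q$. Exactly one line of $\Gamma_p$ lies in $H$. So the factor for $p$ is $p-1$ in the case of $b_H$, and it is
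$1+p\cdot p^k-p^k-p=(p-1)(p^k-1)$ in the case of $b^{(k)}$.
\end{proof}

\begin{theorem}\label{theo:classification}
Let $\varphi=\sum_Hc_H\chi_H$, where $c_H\in\Q$ and $H$ runs over representatives of the conjugacy classes of subgroups of
$G$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\varphi$ has a Poincar\'e polynomial;
\item[(2)] $\varphi$ survives the completion;
\item[(3)] $\varphi$ vanishes on the elements of $K_G$ annihilated by a power of $\LL-1$;
\item[(4)] $c_H=0$ unless $H$ is abelian with at most one non-cyclic Sylow subgroup.
\end{enumerate}
The same holds for $\varphi=\sum_Hc_Hb_H$, with (4) replaced by the condition that $c_H=0$ unless $H$ is abelian of prime
power order.
\end{theorem}

\begin{proof}
Condition (4) implies (1) by the Corollary of Theorem~\ref{theo:existence}. Lemma~\ref{lemma:survive} shows that (1)
implies (2) and that (2) implies (3).

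Suppose that (4) fails at a subgroup $H$. Let $\psi$ stand for $\chi$ or $b$, according to the case. There is an element
$x\in K_H$, annihilated by a monic polynomial $f(\LL)$, with $\psi_H(x)\ne0$. For non-abelian $H$ this is
Proposition~\ref{prop:kernel}(1). For abelian $H$ there is a quotient $(\Z/pq)^2$ if $\psi=\chi$, and a quotient $\Z/pq$ if
$\psi=b$, and we inflate the element from part (2) or (3).

Choose $\theta\in B(H)$ whose only non-zero mark is the one at $H$, and put $y=\ind_H^G(\theta x)$. For an $H$-variety $Z$
and a subgroup $U\subset G$ one has
$$
(\ind_H^GZ)^U\cong\bigsqcup_{aH:\ a^{-1}Ua\subset H}Z^{a^{-1}Ua}.
$$
So $\psi_U(y)=0$ unless $U$ is conjugate to $H$, while $\psi_H(y)=[N_G(H):H]\,\psi_H(\theta)\psi_H(x)\ne0$. Hence
$\varphi(y)\ne0$. Write $f=(z-1)^mf_1$ with $f_1(1)\ne0$. The element $f_1(\LL)y$ is annihilated by $(\LL-1)^m$, and
$\varphi$ takes the non-zero value $f_1(1)\varphi(y)$ on it. So (3) fails.
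\end{proof}

\begin{theorem}\label{theo:higher}
Let $k\ge1$. For each of the following functions on $K_G$, having a Poincar\'e polynomial is equivalent to surviving the
completion.
\begin{enumerate}
\item[(1)] The function $\chi^{(k)}_p$ has these properties for all $G$ and $p$.
\item[(2)] The function $\chi^{(k)}$ has them if and only if $G$ contains no subgroup $(\Z/pq)^2$ with distinct primes $p$
and $q$.
\item[(3)] The function $b^{(k)}$ has them if and only if every element of $G$ has prime power order.
\end{enumerate}
\end{theorem}

\begin{proof}
Each subgroup which occurs in $\chi^{(k)}_p$ is abelian, and its Sylow subgroups for primes other than $p$ are cyclic. By
(\ref{eq:chik}), $\chi^{(k)}$ is a combination with positive coefficients of the $\chi_H$ for all abelian $H$ generated by
$k+1$ elements. An abelian group with two non-cyclic Sylow subgroups contains some $(\Z/pq)^2$, and that group is generated
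by two elements. So (1) and (2) follow from Theorem~\ref{theo:classification}.

If all elements of $G$ have prime power order, then so do all abelian subgroups. In that case (\ref{eq:bk}) and
Theorem~\ref{theo:existence} give a Poincar\'e polynomial for $b^{(k)}$. Otherwise $G$ contains a subgroup $H=\Z/pq$. For
$x$ from Proposition~\ref{prop:kernel}(3), the element $\ind_H^Gx$ vanishes in $\Mhat_G$, and $b^{(k)}$ does not vanish on
it.
\end{proof}

\begin{remark}
For $G=(\Z/6)^2$ the finite $G$-sets $S$ and $T$ have the same class in $\Mhat_G$. An orbit $G/U$ has orbifold Euler
characteristic $|U|$, so $\chi^{(1)}(S,G)-\chi^{(1)}(T,G)=3\cdot16=48$.
\end{remark}

\section{Denominators in the equivariant Kontsevich theorem}\label{sec:kontsevich}
Smooth connected projective $G$-varieties $X$ and $Y$ are \emph{equivariantly $K$-equivalent} if there are a smooth
projective $G$-variety $W$ and equivariant birational morphisms $X\leftarrow W\to Y$ with $K_{W/X}=K_{W/Y}$. This holds,
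for example, if $X$ and $Y$ are equivariantly birational and have trivial canonical bundles. For the trivial group,
Kontsevich's theorem says that $K$-equivalent varieties have the same completed class: see \cite{Looijenga}. The first half
of the next proof is the known argument by weak factorization, as in \cite{Aluffi}.

\begin{proposition}\label{prop:kontsevich}
If $X$ and $Y$ are equivariantly $K$-equivalent, then $[X]-[Y]\in K_G$ is annihilated by a product of factors $\LL$ and
$\LL^a-1$, $a\ge1$.
\end{proposition}

\begin{proof}
First let the group be trivial, and let the ground field be any field of characteristic zero. Invert all $\LL^a-1$. For a
smooth projective model of $X$ with a simple normal crossings divisor $\bigcup D_i$, let $a_i\ge1$ be the log discrepancy of
$D_i$ over $X$. It equals the log discrepancy over $Y$. Put $u_i=(\LL-1)/(\LL^{a_i}-1)$ and consider the sum
$\sum_I[D_I^\circ]\prod_{i\in I}u_i$ over the open strata.

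Blow up a smooth centre of codimension $c$ which has normal crossings with the divisor and lies in exactly
$D_1,\ldots,D_s$. The new divisor has log discrepancy $a=c-s+a_1+\ldots+a_s$. Its fibres are projective spaces with $s$
coordinate hyperplanes. Since $\LL-1+u_i=\LL^{a_i}u_i$, the weighted class of a fibre is
$$
\frac{\LL^{c-s}\prod_{i\le s}(\LL-1+u_i)-\prod_{i\le s}u_i}{\LL-1}=\frac{\LL^a-1}{\LL-1}\prod_{i\le s}u_i.
$$
So the sum does not change. By such blow-ups we can make the complement of a common open subset of $X$ and $Y$ a simple
normal crossings divisor on both sides. The two models are then connected by blow-ups and blow-downs of the same kind
(\cite{AKMW}, \cite[Theorem 2.1]{Bittner}). Hence $[X]=[Y]$ in the localized ring.

In general, take a faithful representation of $G$ of dimension $N$, and let $G$ act on $B=GL_N(\C)$ by left multiplication.
Choosing the columns one after another and using the vector bundle relation, we get $[B]=\prod_{i=0}^{N-1}(\LL^N-\LL^i)$ in
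$K_G$. The fibres of $(X\times B)/G$ and $(Y\times B)/G$ over any scheme point of $B/G$ are $K$-equivalent over its residue
field. By the first part, spreading out and Noetherian induction, a product of factors $\LL^a-1$ annihilates the difference
of these two varieties in the Grothendieck ring of varieties over $B/G$. Pulling back to $B$ shows that this product
annihilates $[B]([X]-[Y])$.
\end{proof}

\begin{theorem}\label{theo:kontsevich}
For every $d\ge1$ there are a finite group $G$ and equivariantly birational smooth connected projective $G$-varieties $X$
and $Y$ with trivial canonical bundles which have the following property. If $f\in\Z[z]$ and $f(\LL)([X]-[Y])=0$ in $K_G$,
then $f$ is divisible by the $d$th cyclotomic polynomial. For $d\ge2$ this remains true in the quotient of $K_G$ by the
relations $[\PP(V)]=[\PP^{n-1}\times B]$ for equivariant vector bundles $V\to B$ of rank $n$.
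\end{theorem}

\begin{proof}
Let $\zeta$ be a primitive $d$th root of unity. Choose a prime $p\equiv1\pmod{2d}$. Put $A=\Z/p$ and
$G=A\rtimes\langle g\rangle$, where $g$ has order $2d$ and acts faithfully on $A$. For a $G$-variety $Z$ put
$$
\mu(Z)=\sum_{i,j}(-1)^i\tr\bigl(g\mid\mathrm{Gr}^j_FH^i_c(Z^A,\C)\bigr)\,\zeta^j,
$$
where $F$ is the Hodge filtration. This is an additive function on $K'_G$.

Let $V\to B$ be an equivariant vector bundle of rank $n$. Over $B^A$ it is a sum of eigenbundles $V_\alpha$ indexed by the
characters of $A$. Divide $B^A$ into open and closed parts according to the ranks of the $V_\alpha$. The parts which are
moved by $g$ contribute nothing to the traces. The orbits of $g$ on the non-trivial characters have $2d$ elements. So, on a
part preserved by $g$, the rank $n_1$ of $V_1$ is congruent to $n$ modulo $2d$. Since $V^A=V_1$, we get
$\mu(V)=\zeta^n\mu(B)$. Thus $\mu$ is defined on $K_G$ and satisfies $\mu(\LL x)=\zeta\mu(x)$.

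Likewise $\PP(V)^A=\bigsqcup_\alpha\PP(V_\alpha)$, and only $\PP(V_1)$ contributes to the traces. For $d\ge2$ one has
$\sum_{j<n_1}\zeta^j=\sum_{j<n}\zeta^j$, so $\mu$ respects the projective bundle relations too. It remains to find $X$ and
$Y$ with $\mu(X)\ne\mu(Y)$.

The subgroup $G_0=A\rtimes\langle g^d\rangle$ is dihedral of order $2p$. For a smooth projective $G_0$-variety $Z$, let $G$
act on $Z^d=\mathrm{Map}_{G_0}(G,Z)$ by right translations. This is a restriction of the action of the wreath product. One
has $(Z^d)^A=(Z^A)^d$, and $g$ sends $(z_1,\ldots,z_d)$ to $(z_2,\ldots,z_d,g^dz_1)$. By the K\"unneth formula, $\mu(Z^d)$
is the graded trace of $g^d$ on $H^*(Z^A)$ evaluated at $\zeta^d=1$. By the Lefschetz formula,
\begin{equation}\label{eq:norm}
\mu(Z^d)=\chi(Z^{G_0}).
\end{equation}

Let $U$ be the complement of the constants in the permutation representation of $G_0$ on $\Z/p$. It has no invariant lines.
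Let $U'$ be the trivial representation of the same dimension $p-1$. Let $C\subset\PP((U\otimes U')\oplus\C)$ be the cone
over the Segre variety $\PP(U)\times\PP(U')$. Its canonical bundle is $\mathcal O(-p)$. It has two equivariant projective
small resolutions, with exceptional sets $\PP(U)$ and $\PP(U')$.

The $G_0$-invariant forms of degree $2p$ have no common zero. Indeed, given a point, one can multiply the translates of a
linear form which vanishes nowhere on its orbit. By Bertini's theorem, a general invariant form $s$ of degree $2p$ is
non-zero at the vertex and cuts out a smooth divisor on $C$. Let $G_0$ act on the double cover $y^2=s$ of $C$, trivially on
$y$. This cover has trivial canonical bundle, and the two points above the vertex are fixed. Pulling back the two small
resolutions gives smooth connected projective $G_0$-varieties $X_0$ and $Y_0$ with trivial canonical bundles. They are
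isomorphic outside two copies of $\PP(U)$ and two copies of $\PP(U')$, respectively. Put $X=X_0^d$ and $Y=Y_0^d$. By
(\ref{eq:norm}),
$$
\mu(Y)-\mu(X)=2\chi(\PP(U')^{G_0})-2\chi(\PP(U)^{G_0})=2(p-1)\ne0.
$$
So $f(\LL)([X]-[Y])=0$ implies $f(\zeta)=0$.
\end{proof}

\begin{remark}
If the group action is forgotten, the varieties in this proof are piecewise isomorphic. They therefore give no information
about the ordinary Grothendieck ring.
\end{remark}

\end{document}
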